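\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\mq}[2]{\left\lceil #1\right\rfloor_{#2}}

\begin{document}

\title{A Short Proof That Superposed Modulo Quantization Coding Achieves Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo, Draper, and Yu showed that a scalar modulo quantization (MQ) code, superposed on a channel code supported on a scaled integer lattice, achieves the capacity of the Gaussian primitive relay channel with perfectly correlated noises. Their proof obtains the channel code by random coding from binomial inputs, whose mutual information must be shown to converge to capacity. This paper gives a proof in which no new code is constructed. We take an ordinary Gaussian channel code, overwrite the least significant digits of its symbols with a second message, and keep its decoder. One application of the Cauchy--Schwarz inequality shows that the decoder still works. The theorem follows for all channel parameters, with a quantization step independent of the blocklength and with an explicit error bound. The same argument yields their achievable rate and capacity results for the Gaussian primitive diamond channel.
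\end{abstract}

\section{Introduction}

Suppose that a transmitter of power $P$ signals over the additive white Gaussian noise (AWGN) channel $Y=X+Z$, with $Z\sim\mathcal N(0,1)$. It can communicate reliably at any rate below $\psi(P)=\frac12\log(1+P)$. The least significant digits of $X$ contribute almost nothing to this rate, because the noise hides them.

Now let a relay observe $Y_0=\alpha X+Z$, where $\alpha\ne1$, and give it a noiseless link of rate $R_0$ to the receiver. The capacity rises to $\psi(P)+R_0$ \cite{kim}. Since $Y_0-Y=(\alpha-1)X$ contains no noise, the low-order digits of $Y_0$ and $Y$ can reveal those of $X$. The relay thus gives access to the very digits that an AWGN code does not need. This paper turns that observation into a proof.

\subsection{Related Work}

The capacity formula is a case of Kim's theorem on deterministic relay channels \cite{kim}. For $\alpha=0$, Bross and Lapidoth \cite{bross} obtain it by flash helping. Cancelling a noise sample by means of its quantization index modulo an integer appears in \cite[Sec.~5.2]{ly} and \cite[Sec.~4]{lwy}.

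Guo, Draper, and Yu \cite{gdy25,gdy} develop this operation into MQ coding. Their main theorem \cite[Thm.~2]{gdy} states that capacity is achieved by \emph{superposed} MQ coding. In this scheme, a scalar code is added to a codeword lying in a scaled integer lattice, and the relay acts on each symbol separately. The proof needs capacity-achieving codes on such lattices. These come from random coding with binomial inputs, together with the convergence of the corresponding mutual informations to $\psi(P)$. That convergence is taken from Wu and Verd\'u \cite{wv} and rests on asymptotic normality. Quantized Gaussian inputs, as in \cite[Sec.~3.4]{egk}, would also serve, again through a limit theorem for mutual information.

A short time-sharing proof of the capacity formula is also given in \cite[Sec.~III-C]{gdy}. It spends all $nR_0$ relay bits on one symbol and needs a quantization step of order $2^{-nR_0}$. It therefore does not prove the theorem on the superposed scheme, whose step does not depend on $n$. For the diamond channel \cite{sand}, the results in \cite[Thms.~3 and~4]{gdy} are proved by time-sharing, and a superposed version is mentioned without details.

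The tools used here are known. Replacing the least significant digits of a signal by a message is called low-bit modulation in information embedding; see Chen and Wornell \cite{cw}. Lemma~\ref{lem:shift} is the change-of-measure inequality for R\'enyi divergence of order two. Atar and Merhav \cite{am} use inequalities of this family to obtain robust error exponents. Our contribution is to combine the two so that the construction of lattice-supported codes drops out of the proof.

\subsection{Main Contributions}

We show that \emph{every} length-$n$ AWGN code with power $P'$ and error probability $\epsilon$ becomes, for any $\delta>0$, a superposed MQ code with
\[
\text{power}\le(\sqrt{P'}+\delta)^2,\qquad
\text{error probability}\le e^{n\delta^2/2}\sqrt{\epsilon},
\]
which carries more than $nR_0-1$ additional bits. Below capacity, $\epsilon$ can be made exponentially small, so a small fixed $\delta$ proves \cite[Thm.~2]{gdy}.

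The achievability proof uses no discrete input distributions, no central limit theorem, and no continuity of mutual information. Its only input is Shannon's coding theorem for the plain AWGN channel, which involves neither lattices nor relays. Its standard proof is included for completeness.

Applied to a broadcast code, the same argument proves \cite[Thm.~3]{gdy} with a fixed quantization step. A direct choice of the power split then reduces the proof of \cite[Thm.~4]{gdy}, given in \cite[App.~B]{gdy}, to a few lines.

\subsection{Paper Organization and Notation}

Section~\ref{sec:mq} proves two lemmas, and Section~\ref{sec:relay} deduces the main theorem. Section~\ref{sec:diamond} treats the diamond channel and is not needed for the main theorem. Section~\ref{sec:conc} concludes. The appendices prove the two classical coding theorems that we quote.

We write $[K]=\{0,\dots,K-1\}$ and $t^+=\max\{t,0\}$. A superscript $n$ marks a vector in $\mathbb R^n$, and $\|\cdot\|$ is the Euclidean norm. Logarithms are to base $2$. A code has power at most $P$ if every codeword has squared norm at most $nP$. Messages are uniform and independent of the noise $Z^n\sim\mathcal N(0,I_n)$, and error probabilities are averaged over them. A rate $R$ is achievable if, for all large $n$, there are codes of power at most $P$ with at least $2^{nR}$ messages, whose error probabilities tend to zero.

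\section{Modulo Quantization}\label{sec:mq}

For $\Delta>0$ and a positive integer $K$, the modulo quantizer of \cite{gdy} is
\[
\mq{y}{\Delta,K}=\lfloor y/\Delta\rfloor \bmod K .
\]
Fix a resolution $\delta>0$ and a number $g\neq0$, which will be the difference of two channel gains. Put $d=\delta\,\mathrm{sgn}(g)$ and $\Delta=|g|\delta/K$. To write a digit $m\in[K]$ into a real number $u$, we replace the fractional part of $u/d$ by $m/K$:
\begin{equation}\label{eq:write}
x=d\left(\left\lfloor \frac ud\right\rfloor+\frac mK\right)
=d\left\lfloor \frac ud\right\rfloor+\frac{\Delta}{g}\,m .
\end{equation}

\begin{lemma}\label{lem:digit}
The number $x$ in \eqref{eq:write} satisfies $|x-u|<\delta$, and for every $y\in\mathbb R$,
\begin{equation}\label{eq:read}
\big(\mq{y+gx}{\Delta,K}-\mq{y}{\Delta,K}\big)\bmod K=m .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The numbers $x/d$ and $u/d$ have the same integer part, so $|x-u|<\delta$. The number $gx/\Delta=K\lfloor u/d\rfloor+m$ is an integer, so it equals $\lfloor (y+gx)/\Delta\rfloor-\lfloor y/\Delta\rfloor$. Reducing modulo $K$ gives \eqref{eq:read}.
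\end{IEEEproof}

To write at a rate $\rho\ge0$ into a block $u^n$, we use moduli $K_1,\dots,K_n\in\{\lfloor2^\rho\rfloor,\lfloor2^\rho\rfloor+1\}$ with
\begin{equation}\label{eq:moduli}
2^{n\rho-1}<K_1\cdots K_n\le2^{n\rho}.
\end{equation}
These exist because raising one modulus by $1$ at most doubles the product. For $m^n\in[K_1]\times\dots\times[K_n]$, let $T(u^n,m^n)$ be the result of applying \eqref{eq:write} to each coordinate $i$, with modulus $K_i$ and step $\Delta_i=|g|\delta/K_i$. By Lemma~\ref{lem:digit},
\begin{equation}\label{eq:close}
\|T(u^n,m^n)-u^n\|\le\delta\sqrt n .
\end{equation}

The second lemma bounds the effect of such a displacement on an error probability.

\begin{lemma}\label{lem:shift}
Let $W$ take finitely many values and be independent of $Z^n$. For each value $w$, let $\mathcal A_w\subseteq\mathbb R^n$ be measurable and let $s_w\in\mathbb R^n$ satisfy $\|s_w\|\le r$. Then
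\[
\Pr\{Z^n+s_W\in\mathcal A_W\}\le e^{r^2/2}\sqrt{\Pr\{Z^n\in\mathcal A_W\}} .
\]
\end{lemma}

\begin{IEEEproof}
Let $\varphi$ be the density of $Z^n$. The identity $\|z\|^2+\|z-2s\|^2=2\|z-s\|^2+2\|s\|^2$ and the Cauchy--Schwarz inequality give
\begin{align*}
\int_{\mathcal A}\varphi(z-s)\,dz
&=e^{\|s\|^2/2}\int_{\mathcal A}\sqrt{\varphi(z)\,\varphi(z-2s)}\,dz\\
&\le e^{\|s\|^2/2}\Big(\int_{\mathcal A}\varphi(z)\,dz\Big)^{1/2}.
\end{align*}
Take $(\mathcal A,s)=(\mathcal A_w,s_w)$ and average over $w$, using the concavity of the square root.
\end{IEEEproof}

\section{Gaussian Primitive Relay Channel with Perfect Noise Correlation}\label{sec:relay}

\subsection{Channel Model}

Fix $P>0$, $R_0\ge0$, and $\alpha\ne1$. The receiver sees $Y^n=X^n+Z^n$. The relay sees $Y_0^n=\alpha X^n+Z^n$ and sends the receiver a function $V$ of $Y_0^n$ taking at most $2^{nR_0}$ values. Every code of power at most $P$ satisfies
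\[
I(X^n;Y^n,V)\le I(X^n;Y^n)+H(V)\le n\psi(P)+nR_0 .
\]
By Fano's inequality, the capacity is at most $\psi(P)+R_0$.

For achievability, we start from the classical coding theorem for the channel without a relay \cite{shannon}. Appendix~\ref{app:awgn} recalls its proof.

\begin{proposition}\label{prop:awgn}
Let $0\le R_{\sf G}<\psi(P)$. There are $P'\in(0,P)$ and $E>0$ such that, for all large $n$, some AWGN code with $2^{\lfloor nR_{\sf G}\rfloor}$ messages has power at most $P'$ and error probability at most $e^{-nE}$.
\end{proposition}

\subsection{Superposed MQ Coding}

Take any AWGN code, with codewords $u^n(w)$ and decoder $f$. Define $T$ with $g=\alpha-1$ and $\rho=R_0$, and let
\[
x_{\sf G}^n(w)=T(u^n(w),0^n)\in(\delta\mathbb Z)^n
\]
be the rounded codewords. To convey $(w,m^n)$, the transmitter sends $T(u^n(w),m^n)$, whose $i$-th symbol is
\[
x_{{\sf G},i}(w)+\frac{\Delta_i}{\alpha-1}\,m_i .
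\]
The relay sends $V_i=\mq{Y_{0,i}}{\Delta_i,K_i}$ for each $i$. The receiver computes
\[
\hat m_i=\big(V_i-\mq{Y_i}{\Delta_i,K_i}\big)\bmod K_i,
\]
subtracts $\Delta_i\hat m_i/(\alpha-1)$ from $Y_i$, and applies $f$ to the resulting vector. This is the superposed MQ scheme of \cite[Sec.~III-C]{gdy}, with $\{x_{\sf G}^n(w)\}$ as its lattice-supported code.

\begin{theorem}\label{thm:main}
Let $\alpha\ne1$ and $R_0\ge0$.

(a) Suppose that the AWGN code has power at most $P'$ and error probability $\epsilon$. For every $\delta>0$, the scheme above respects the relay rate $R_0$ and multiplies the number of messages by more than $2^{nR_0-1}$. Its power is at most $(\sqrt{P'}+\delta)^2$, and its error probability is at most $e^{n\delta^2/2}\sqrt\epsilon$.

(b) For every $P>0$, superposed MQ coding achieves the capacity $\psi(P)+R_0$. At each rate below capacity, $\delta$ can be chosen independently of $n$.
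\end{theorem}

\begin{IEEEproof}
(a) The claims on the relay rate and the number of messages are \eqref{eq:moduli}. The power bound follows from \eqref{eq:close} and the triangle inequality. Since $Y_{0,i}=Y_i+gX_i$, Lemma~\ref{lem:digit} gives $\hat m^n=m^n$ for every noise realization. The input to $f$ is therefore
\[
u^n(w)+Z^n+s_w,\qquad s_w=x_{\sf G}^n(w)-u^n(w),
\]
where $\|s_w\|\le\delta\sqrt n$ by \eqref{eq:close}. Lemma~\ref{lem:shift} with $\mathcal A_w=\{z:f(u^n(w)+z)\ne w\}$ gives the error bound.

(b) Apply (a) to the codes of Proposition~\ref{prop:awgn}, with
\[
\delta=\min\big\{\sqrt P-\sqrt{P'},\ \sqrt{E/2}\big\}.
\]
The power is at most $P$, the error probability is at most $e^{-nE/4}$, and the rate exceeds $R_{\sf G}+R_0-2/n$. Since $R_{\sf G}<\psi(P)$ is arbitrary, every rate below $\psi(P)+R_0$ is achieved.
\end{IEEEproof}

\begin{remark}
Exponential decay is used only to keep $\delta$ fixed. Any sequence of AWGN codes with power at most $P'<P$ and error probabilities $\epsilon_n\to0$ can be used with $\delta=n^{-1/2}$. The error probability is then at most $\sqrt{e\,\epsilon_n}$. In both cases, the scheme adds a constant number of scalar operations per symbol to the given encoder and decoder.
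\end{remark}

\section{Gaussian Primitive Diamond Channel with Perfect Noise Correlation}\label{sec:diamond}

\subsection{Channel Model}

Two relays see $Y_1^n=\alpha X^n+Z^n$ and $Y_2^n=\beta X^n+Z^n$, where $\alpha\ne\beta$ and $|\alpha|\ge|\beta|$. In particular, $\alpha\neq0$. Relay $j$ sends a function $V_j$ of $Y_j^n$ taking at most $2^{nR_j}$ values, and the receiver sees only $(V_1,V_2)$. Let $C_\diamond$ denote the capacity at power $P>0$.

\subsection{Known Capacity Bounds}

The quantity $I(X^n;V_1,V_2)$ is at most each of $H(V_1)+H(V_2)$, $H(V_1)+I(X^n;Y_2^n)$, and $H(V_2)+I(X^n;Y_1^n)$. Fano's inequality then gives the cut-set bound
\begin{equation}\label{eq:cut}
C_\diamond\le\min\{R_1+R_2,\,R_1+\psi(\beta^2P),\,R_2+\psi(\alpha^2P)\}.
\end{equation}

For $\gamma\in[0,1]$, put
\begin{equation}\label{eq:AB}
A=\psi(\gamma\alpha^2P),\qquad
B=\psi\Big(\frac{(1-\gamma)\beta^2P}{\gamma\beta^2P+1}\Big).
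\end{equation}
The role of Proposition~\ref{prop:awgn} is now played by Cover's superposition codes for the broadcast channel \cite{cover}. Appendix~\ref{app:bc} recalls the proof.

\begin{proposition}\label{prop:bc}
Let $r_1,r_2\ge0$ satisfy $r_2\le B$ and $r_1+r_2\le A+B$, and let $\eta>0$. There are $P'\in(0,P)$ and $E>0$ such that, for all large $n$, some code $u^n(w_1,w_2)$ of power at most $P'$ has the following property for $j=1,2$. The message $w_j$ has between $n(r_j-\eta)$ and $nr_j$ bits, and a decoder $f_j$ recovers it from $Y_j^n$ with error probability at most $e^{-nE}$.
\end{proposition}

\subsection{Hybrid MQ-DF Coding}

Each relay now performs decode-forward (DF) on its own broadcast message and also sends the modulo quantization of every symbol.

\begin{theorem}\label{thm:df}
For all $\gamma\in[0,1]$ and $0\le\rho\le\min\{R_1,R_2\}$,
\begin{equation}\label{eq:df}
C_\diamond\ge\min\{R_1+R_2-\rho,\ R_1+B,\ A+B+\rho\}.
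\end{equation}
Each rate below this bound is achieved with a resolution $\delta$ independent of $n$.
\end{theorem}

\begin{IEEEproof}
Take the code of Proposition~\ref{prop:bc} with
\[
r_2=\min\{R_2-\rho,B\},\quad r_1=\min\{R_1-\rho,A+B-r_2\}.
\]
Then $\rho+r_1+r_2=\min\{R_1+r_2,A+B+\rho\}$, which is the right side of \eqref{eq:df}. Define $T$ with rate $\rho$, with $g=\alpha-\beta$, and with
\[
\delta=\min\big\{\sqrt P-\sqrt{P'},\ \sqrt{E/2}\,/|\alpha|\big\}.
\]
Send $T(u^n(w_1,w_2),m^n)$, which has power at most $P$ by \eqref{eq:close}. Relay $j$ forwards $f_j(Y_j^n)$ and the digits $\mq{Y_{j,i}}{\Delta_i,K_i}$. These fit its link because $r_j+\rho\le R_j$.

Since $Y_{1,i}=Y_{2,i}+gX_i$, the receiver recovers $m^n$ by Lemma~\ref{lem:digit}. Writing the digits shifts each relay's observation by a vector of norm at most $|\alpha|\delta\sqrt n$. By Lemma~\ref{lem:shift}, with $W$ the whole message triple, each $f_j$ errs with probability at most $e^{-nE/4}$. The rate is at least $\rho+r_1+r_2-2\eta-1/n$, and $\eta$ is arbitrary.
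\end{IEEEproof}

The bounds \eqref{eq:cut} and \eqref{eq:df} meet in the regimes found in \cite[Thm.~4]{gdy}.

\begin{theorem}\label{thm:cap}
(a) If $\beta\ne0$ and
\[
P\ge\frac{2^{2R_2}-1}{\beta^2}+\frac{2^{2R_2}(2^{2R_1}-1)}{\alpha^2},
\]
then $C_\diamond=R_1+R_2$.

(b) If $\psi(\alpha^2P)\le R_1-R_2$, then $C_\diamond=R_2+\psi(\alpha^2P)$. If $\psi(\beta^2P)\le R_2-R_1$, then $C_\diamond=R_1+\psi(\beta^2P)$.

(c) If $R_1=R_2=\bar R$, then $C_\diamond\to\bar R$ as $P\to0$.
\end{theorem}

\begin{IEEEproof}
All upper bounds follow from \eqref{eq:cut}.

(a) With $P_1=(2^{2R_1}-1)/\alpha^2$, the hypothesis reads
\[
P-P_1\ge(2^{2R_2}-1)(P_1+\beta^{-2}).
\]
Thus $\gamma=P_1/P$ lies in $[0,1]$ and gives $A=R_1$ and $B\ge R_2$. Take $\rho=0$ in \eqref{eq:df}.

(b) In the first case, $(\gamma,\rho)=(1,R_2)$ gives the lower bound $\min\{R_1,R_2+\psi(\alpha^2P)\}$. In the second, $(\gamma,\rho)=(0,R_1)$ gives $\min\{R_2,R_1+\psi(\beta^2P)\}$. By hypothesis, each minimum equals its second term.

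(c) Taking $\rho=\bar R$ gives $\bar R\le C_\diamond\le\bar R+\psi(\beta^2P)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

The lattice support required by superposed MQ coding can be imposed after the channel code has been chosen. A Gaussian code with a positive error exponent tolerates a small fixed displacement of every symbol, and the relay lets the receiver read a second message written into that displacement. For both the relay channel and the diamond channel, the MQ coding theorems under perfect noise correlation thus follow directly from the classical coding theorems without relays.

\appendices

\section{Proof of Proposition \ref{prop:awgn}}\label{app:awgn}

This is the usual threshold argument, stated for a general noise variance so that Appendix~\ref{app:bc} can reuse it. Let $S,N>0$ and $0\le R<t<\psi(S/N)$. Draw $2^{\lfloor nR\rfloor}$ independent words from $\mathcal N(0,SI_n)$. Send any one of them, $U^n$, through independent $\mathcal N(0,NI_n)$ noise, and call the output $Y^n$. Decode to the word that maximizes
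\[
\imath(u^n;y^n)=\log\frac{p(y^n|u^n)}{p(y^n)} .
\]
Any other word $\tilde U^n$ is independent of $Y^n$, so $\mathbb E\,2^{\imath(\tilde U^n;Y^n)}=1$. By Markov's inequality and the union bound, the error probability averaged over codebooks is at most
\begin{equation}\label{eq:rc}
\Pr\{\imath(U^n;Y^n)\le nt\}+2^{-n(t-R)} .
\end{equation}
The variable $\imath(U^n;Y^n)$ is a sum of $n$ i.i.d.\ terms of mean $\psi(S/N)>t$. Each term is a quadratic polynomial in Gaussian variables, so its moment generating function is finite near zero. By Chernoff's bound, \eqref{eq:rc} is exponentially small.

Now take $N=1$, $R=R_{\sf G}$, and $S<P'<P$ with $R_{\sf G}<\psi(S)$. Let the encoder send $0^n$ whenever $\|U^n\|^2>nP'$, and leave the decoder unchanged. This event also has exponentially small probability by Chernoff's bound. Some codebook performs at least as well as the average.

\section{Proof of Proposition \ref{prop:bc}}\label{app:bc}

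Choose $0<S<P'<P$ so that replacing $P$ by $S$ in \eqref{eq:AB} lowers $A$ and $B$ by less than $\eta/4$. Draw two independent Gaussian codebooks, of variances $\gamma S$ and $(1-\gamma)S$, indexed by
\[
\ell_1=\lfloor n(A-\eta/4)^+\rfloor,\qquad
\ell_2=\lfloor n(B-\eta/4)^+\rfloor
\]
bits, respectively. Give $k_2=\min\{\lfloor nr_2\rfloor,\ell_2\}$ bits of the second index to $w_2$. Give $k_1=\min\{\lfloor nr_1\rfloor,\ell_1+\ell_2-k_2\}$ of the remaining bits of the two indices to $w_1$, and set the rest to zero. The hypotheses on $r_1$ and $r_2$ give $k_j\ge n(r_j-\eta)$ for large $n$. Send the sum $U_1^n+U_2^n$ of the selected words.

A layer with no bits is known and needs no decoding, which covers the cases $\gamma\in\{0,1\}$ and $\beta=0$. Otherwise, each relay divides by its gain and decodes $U_2^n$. Over the ensemble, it faces independent Gaussian noise of variance $\gamma S+\alpha^{-2}$ or $\gamma S+\beta^{-2}$, and the former is no larger than the latter. Relay~1 then subtracts its estimate of $U_2^n$ and decodes $U_1^n$. By the union bound, this step may be analyzed with the true $U_2^n$ subtracted, which leaves noise of variance $\alpha^{-2}$.

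By the choice of $S$, the bound \eqref{eq:rc} makes all three error probabilities exponentially small. As in Appendix~\ref{app:awgn}, send $0^n$ whenever the sum has squared norm above $nP'$. Finally, fix codebooks for which the sum of the two relays' error probabilities is at most its average.

\begin{thebibliography}{13}

\bibitem{kim} Y.-H. Kim, ``Capacity of a class of deterministic relay channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~3, 2008.

\bibitem{bross} S. I. Bross and A. Lapidoth, ``The additive noise channel with a helper,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2019.

\bibitem{ly} A. Lapidoth and Y. Yan, ``The listsize capacity of the Gaussian channel with decoder assistance,'' \emph{Entropy}, vol.~24, no.~1, 2022.

\bibitem{lwy} A. Lapidoth, L. Wang, and Y. Yan, ``Message-cognizant assistance and feedback for the Gaussian channel,'' arXiv:2310.15768, 2023.

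\bibitem{gdy25} Y. Guo, S. C. Draper, and W. Yu, ``Modulo quantization coding for Gaussian primitive relay channel with perfectly correlated noises,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2025.

\bibitem{gdy} Y. Guo, S. C. Draper, and W. Yu, ``Modulo quantization coding for primitive relay and diamond channels with correlated noises,'' arXiv:2606.22313, 2026.

\bibitem{wv} Y. Wu and S. Verd\'u, ``The impact of constellation cardinality on Gaussian channel capacity,'' in \emph{Proc. 48th Allerton Conf. Commun., Control, Comput.}, 2010.

\bibitem{egk} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.

\bibitem{sand} A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, ``Communication via decentralized processing,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~7, 2008.

\bibitem{cw} B. Chen and G. W. Wornell, ``Quantization index modulation: A class of provably good methods for digital watermarking and information embedding,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~4, 2001.

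\bibitem{am} R. Atar and N. Merhav, ``Information-theoretic applications of the logarithmic probability comparison bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~10, 2015; arXiv:1412.6769.

\bibitem{shannon} C. E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, no.~3, 1959.

\bibitem{cover} T. M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~1, 1972.

\end{thebibliography}

\end{document}
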